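\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathbf m}
\newcommand{\LL}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

\begin{document}
\title[Generic sections and quasiconformal equivalence]{\L ojasiewicz exponents and log canonical thresholds of generic sections under bi-Lipschitz and quasiconformal equivalence}
\author{Claude}
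\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the log canonical thresholds and the \L ojasiewicz exponents of the generic linear sections of an ideal of $\O_n$, in all dimensions, are bi-Lipschitz invariants. This answers a question of Bivi\`a-Ausina and Fukui. The same holds for quasiconformally equivalent ideals precisely when they have the same order. For an isolated hypersurface singularity, the sequence $\LL_0^*(\nabla f)$ is invariant under bi-Lipschitz contact equivalence. In contrast, the mixed \L ojasiewicz exponent of an arbitrary family of $n$ ideals is not a bi-Lipschitz invariant when $n\geq4$.
\end{abstract}
\maketitle

\section{Introduction}

O.\,Zariski asked in \cite{Zariski} whether the embedded topology of a hypersurface germ in $(\C^n,0)$ determines its multiplicity. A counterexample has recently been announced \cite{OAI}. For ambient bi-Lipschitz homeomorphisms the answer is affirmative when $n\leq4$ \cite{Sampaio26}. If one compares functions instead of their zero sets, the multiplicity is a bi-Lipschitz invariant in every dimension. This goes back to J.-J.\,Risler and D.\,Trotman \cite{RT} (see the survey \cite{FS}).

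The multiplicity is read on a generic line. Since B.\,Teissier's work on the sequence $\mu^*$ \cite{Cargese}, it has been customary to study an invariant together with its values on generic linear subspaces of every dimension. Let $\O_n$ be the ring of holomorphic germs at $0\in\C^n$, with maximal ideal $\m$. For an ideal $I$ and a generic subspace $L$ of dimension $k$, put
$$
\lct^{(k)}(I)=\lct(I|_L),\qquad \LL_0^{(k)}(I)=\LL_0(I|_L).
$$
Here $\lct$ is the log canonical threshold and $\LL_0$ is the \L ojasiewicz exponent, for which $I$ must have finite colength. These numbers form the sequences $\lct^*(I)$ and $\LL_0^*(I)$. The second was studied by M.\,Hickel \cite{Hickel}. For $k=1$ they are $1/\ord(I)$ and $\ord(I)$.

C.\,Bivi\`a-Ausina and T.\,Fukui introduced bi-Lipschitz equivalence of ideals and proved that it preserves the terms $k=1$ and $k=n$ of both sequences (\cite[Theorems 6.2 and 7.3]{BF}; see also \cite{BF17}). They also proved that $\LL_0(\nabla f)$ is preserved by bi-Lipschitz $\mathcal A$- and $\mathcal K^*$-equivalence of isolated singularities \cite[Theorem 6.1]{BF}. They asked whether the whole of $\lct^*(I)$ is invariant \cite[Question 8.2]{BF}, and suggested that $\LL_0^*(\nabla f)$ might be a bi-Lipschitz $\mathcal R$-invariant \cite[Example 5.5]{BF}. Their results on the order and on $\LL_0$ have been extended to toric varieties in \cite{ADS}, and the algebraic theory has been developed in \cite{Bivia,Ha}. To our knowledge, the invariance of the intermediate terms has remained open. The difficulty is that the image of $L$ need not be analytic. In fact, generic sections of bi-Lipschitz equivalent sets need not be homeomorphic, as the cones of different degrees in \cite{BFSV} show.

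We answer both questions affirmatively, under weaker hypotheses. Theorem \ref{main} states that, if $I$ and $J$ are \emph{quasiconformally} equivalent, then
$$
\lct^*(I)=\lct^*(J)\iff\ord(I)=\ord(J),
\qquad
\frac{\LL_0^*(I)}{\ord(I)}=\frac{\LL_0^*(J)}{\ord(J)},
$$
the latter for ideals of finite colength. When the orders agree, as they always do in the bi-Lipschitz case, the multiplicities of the thresholds $\lct^{(k)}$ agree too. Theorem \ref{gradient} shows that $\LL_0^*(\nabla f)$ is preserved by every bi-Lipschitz homeomorphism that preserves $|f|$ up to bounded factors. This covers $\mathcal K$-equivalence, the weakest of the equivalences of functions in \cite{BF}.

In \S\ref{cones} we attach to a product of powers of norms of ideals an algebraic cone, whose dimension decides integrability on generic sections. We show that tangent maps of quasiconformal homeomorphisms respect these cones. The use of tangent maps to compare cones is due to J.\,E.\,Sampaio \cite{Sampaio16}, and the invariance of dimensions of direction sets was found earlier by S.\,Koike and L.\,Paunescu \cite{KP}. We combine this idea with the classical length--area method. In \S\ref{ideals} we deduce the result on ideals. In \S\ref{functions} we treat gradients, by a Morse-theoretic argument suggested by Teissier's theory of polar quotients \cite{Teissier77}.

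The number $\LL_0^{(k)}(I)$ is the mixed exponent $\LL_0(I,\dots,I,\m,\dots,\m)$ \cite[Lemma 4.9]{BF}. One might therefore expect every mixed exponent $\LL_0(I_1,\dots,I_n)$ to be a bi-Lipschitz invariant. In \S\ref{mixed} we disprove this for all $n\geq4$. We do not decide this last question for $n=2,3$.

\section{Preliminaries}

Throughout, $n\geq2$ and all ideals are nonzero and proper. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C>0$, and $a\sim b$ if $a\lesssim b\lesssim a$. For germs, this is meant near $0$. The function $\|I\|$ is the norm of a finite generating system of $I$; it is well defined up to $\sim$. Thus
\begin{align*}
\lct(I)&=\sup\{s:\|I\|^{-2s}\text{ is integrable at }0\},\\
\LL_0(I)&=\inf\{t:\|x\|^t\lesssim\|I\|\}.
\end{align*}
We use the dilation invariant measures $d\nu=\|x\|^{-2n}dV$ on $\C^n$ and $d\nu_L=\|x\|^{-2k}dV_L$ on a linear subspace $L$ of dimension $k$.

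\subsection{Quasiconformal equivalence}
A homeomorphism germ $\varphi:(\C^n,0)\to(\C^n,0)$ is \emph{quasiconformal} if it belongs to $W^{1,2n}_{\rm loc}$ and
\begin{equation}\label{qc}
\|D\varphi\|^{2n}\lesssim|\det D\varphi|\quad\text{almost everywhere.}
\end{equation}
Bi-Lipschitz homeomorphisms are quasiconformal.

\begin{defn}
Two families of ideals $(I_1,\dots,I_p)$ and $(J_1,\dots,J_p)$ are \emph{quasiconformally} (resp.\ \emph{bi-Lipschitz}) \emph{equivalent} if there is a quasiconformal (resp.\ bi-Lipschitz) germ $\varphi$ with $\|I_j\|\sim\|J_j\|\circ\varphi$ for all $j$.
\end{defn}

For $p=1$ the bi-Lipschitz version is \cite[Definition 2.1]{BF}.

We use the following standard properties of a quasiconformal germ $\varphi$ (see \cite{Vaisala} and \cite[Chapters 10, 11]{Heinonen}). It is H\"older continuous, it satisfies the change of variables formula, and its inverse is quasiconformal. It is also quasisymmetric: for some homeomorphism $\eta$ of $[0,\infty)$,
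$$
\frac{\|\varphi(x)-\varphi(x')\|}{\|\varphi(x)-\varphi(x'')\|}\leq
\eta\Bigl(\frac{\|x-x'\|}{\|x-x''\|}\Bigr)
$$
for all distinct $x,x',x''$ near $0$. Put
$$
\rho(r)=\max_{\|x\|\leq r}\|\varphi(x)\|,\qquad \varphi_r(x)=\frac{\varphi(rx)}{\rho(r)}.
$$
Quasisymmetry gives $\|\varphi(x)\|\sim\rho(\|x\|)$. The maps $\varphi_r$ fix $0$, have norm $\sim1$ on the unit sphere and are uniformly quasisymmetric. Hence both $\varphi_r$ and $\varphi_r^{-1}$ are equicontinuous on bounded sets as $r\to0$. Along some sequence $r\to0$, the $\varphi_r$ therefore converge locally uniformly to a continuous injection $\psi:\C^n\to\C^n$ with $\psi(0)=0$. We call $\psi$ a \emph{tangent map} of $\varphi$ (compare \cite{GMRV}). Whenever $\psi$ is used, $r$ runs through this sequence.

\begin{lem}\label{kappa}
If $\varphi$ is quasiconformal and $\|I\|\sim\|J\|\circ\varphi$, then $\|\varphi(x)\|\sim\|x\|^\kappa$, where $\kappa=\ord(I)/\ord(J)$. If $\varphi$ is bi-Lipschitz, then $\kappa=1$.
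\end{lem}

\begin{proof}
The image of the ball of radius $r$ lies between two balls about $0$ of radii $\sim\rho(r)$. Taking suprema over it gives $r^{\ord(I)}\sim\rho(r)^{\ord(J)}$.
\end{proof}

\subsection{Resolutions and generic sections}\label{res}
Given $I_1,\dots,I_p$, take a log resolution $\pi:M\to(\C^n,0)$ of $\m I_1\cdots I_p$ which is a composition of blow-ups and an isomorphism outside $V(I_1\cdots I_p)$. Let $E_i$ be the components of the simple normal crossing divisor lying over this set. Denote by $b_i$, $m_i(I_j)$ and $a_i-1$ the orders along $E_i$ of $\m$, of $I_j$ and of $\det D\pi$. The fibre $\pi^{-1}(0)$ is projective, and is the union of the $E_i$ with $b_i>0$. The map $x\mapsto[x]$ lifts to a holomorphic map $\tau:M\to\PP^{n-1}$.

An \emph{adapted chart} at $P\in\pi^{-1}(0)$ is a small polydisc centred at $P$ in which the components through $P$, renumbered $E_1,\dots,E_q$, are $z_1=0,\dots,z_q=0$. In such a chart
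\begin{equation}\label{chart}
\pi(z)=z_1^{b_1}\cdots z_q^{b_q}\,\xi(z),\qquad \xi(0)\neq0,\qquad\tau=[\xi].
\end{equation}
By rescaling a coordinate, we can make $\xi(0)$ any prescribed representative of $\tau(P)$.

We call a $k$-dimensional subspace $L$ \emph{generic} if $\PP L$ is transverse to the restriction of $\tau$ to every intersection $E_S=\bigcap_{i\in S}E_i$ contained in $\pi^{-1}(0)$. By Kleiman's transversality theorem \cite{Kleiman}, this holds on a dense Zariski open subset of the Grassmannian. Put $\tilde L=\tau^{-1}(\PP L)$. For these intersections,
\begin{equation}\label{meets}
\tilde L\cap E_S\neq\emptyset\iff\dim\tau(E_S)\geq n-k.
\end{equation}
One implication is transversality, and the other is the projective dimension theorem.

Let $P\in\tilde L\cap\pi^{-1}(0)$. Choose linear coordinates with $L=\{x_{k+1}=\dots=x_n=0\}$ and $\xi_1(0)\neq0$. By transversality $q\leq k$, and we may take $z_j=x_j/x_1$ for $j>k$ in an adapted chart. Along $\tilde L$ we then have $dx_j=x_1dz_j$ for $j>k$, so
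\begin{equation}\label{adj}
\det D\pi=x_1^{\,n-k}\det D(\pi|_{\tilde L})\quad\text{on }\tilde L.
\end{equation}
The map $\tilde L\to L$ is thus a log resolution of the restricted ideals. In particular, if $I$ has finite colength and $\pi$ is chosen for $\m I$, then
\begin{equation}\label{Lk}
\LL_0^{(k)}(I)=\max\{m_i(I)/b_i:\dim\tau(E_i)\geq n-k\}
\end{equation}
(compare \cite[Theorem 3.9]{BF}).

\section{Cones of non-integrability}\label{cones}

The aim of this section is Theorem \ref{transfer}, which transports integrability on generic sections through a quasiconformal map.

A \emph{weight} is a function, defined almost everywhere near $0$, of the form
$$
F=\|I_1\|^{2s_1}\cdots\|I_p\|^{2s_p}\,\bigl|\log\|I_1\cdots I_p\|\bigr|^{-\beta},
\qquad s_j\in\R,\quad\beta\in\Z_{\geq1}.
$$
With $\pi$ as in \S\ref{res}, set $\lambda_i=a_i-nb_i+\sum_js_jm_i(I_j)$. In an adapted chart,
\begin{equation}\label{density}
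\pi^*(F\,d\nu)\sim\prod_{i=1}^q|z_i|^{2\lambda_i-2}\Bigl(\sum_{i=1}^q\log\frac1{|z_i|}\Bigr)^{-\beta}dV(z).
\end{equation}
In the variables $t_i=\log(1/|z_i|)\geq1$, the radial part of this measure is
$e^{-2\sum\lambda_it_i}(\sum t_i)^{-\beta}dt$. Its mass is infinite exactly when some $\lambda_i$ is negative or at least $\beta$ of the $\lambda_i$ vanish, where $i\leq q$. In that case we call the centre of the chart \emph{bad}. The bad points form a union of intersections $E_S\subseteq\pi^{-1}(0)$.

\begin{defn}
The \emph{cone of non-integrability} $C(F)\subseteq\C^n$ is the union of $\{0\}$ and the lines $\tau(P)$, where $P$ is bad. It is an algebraic cone.
\end{defn}

\begin{prop}\label{crit}
Let $L$ be generic of dimension $k$. Then $F|_L$ is $\nu_L$-integrable at $0$ if and only if $\dim C(F)\leq n-k$.
\end{prop}

\begin{proof}
In \eqref{adj} we have $|x_1|\sim\|x\|$. So the pull-back of $F\,d\nu_L$ to $\tilde L$ is again given by \eqref{density}, now in the variables $z_1,\dots,z_k$. Hence integrability means that $\tilde L$ contains no bad point. Now apply \eqref{meets}.
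\end{proof}

The next two lemmas distinguish the directions in $C(F)$ from the others at each small scale. In both, $T=\log(1/r)$.

\begin{lem}\label{upper}
If $W$ is a closed ball disjoint from $C(F)$, then $\int_{rW}F\,d\nu\lesssim T^{-2}$ as $r\to0$.
\end{lem}

\begin{proof}
The compact set $\pi^{-1}(0)\cap\tau^{-1}([W])$ has no bad point. Cover it by finitely many adapted charts centred on it. For small $r$ they cover $\pi^{-1}(rW)$, and in each of them we integrate over a region where $\sum b_it_i=T+O(1)$. All $\lambda_i$ are nonnegative, and $S=\{i:\lambda_i=0\}$ has at most $\beta-1$ elements.

If $b_i=0$ for all $i\in S$, then $\sum\lambda_it_i\geq\varepsilon T$ on this region, for some $\varepsilon>0$. The integral is then $O(e^{-\varepsilon T})$.

Otherwise, say $1\in S$ and $b_1>0$. When the other variables are fixed, $t_1$ ranges over an interval of bounded length. Moreover $\sum t_i\gtrsim T+\sum_{i\in S\setminus\{1\}}t_i$. Integration gives the bound $T^{|S|-1-\beta}\leq T^{-2}$, up to a constant.
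\end{proof}

\begin{lem}\label{lower}
Let $\varphi$ be quasiconformal, with tangent map $\psi$. If $W$ is a neighbourhood of a point $v\in C(F)\setminus\{0\}$, then
$$
\int_WF(rx)\,\|D\varphi_r(x)\|^{2n}\,dV(x)\gtrsim T^{-1}.
$$
\end{lem}

\begin{proof}
We may assume that $dV\sim d\nu$ on $W$. Take an adapted chart at a bad point, with $\xi(0)=v$, and put $b_i=0$ for $i>q$. Let $S$ consist either of one index with $\lambda_i<0$ or of $\beta$ indices with $\lambda_i=0$. Number the coordinates so that $b_1>0$, and so that $1\in S$ unless $b_i=0$ for all $i\in S$.

Fix a small $\delta>0$, and $\varepsilon>0$ with $\varepsilon\sum b_i\leq1/2$. Let $R$ be the square $|\mathrm{Re}\,w-1|<\delta$, $|\mathrm{Im}\,w|<\delta$. Let $\Omega_r$ be the set of $z'=(z_2,\dots,z_n)$ such that, for all $i\geq2$,
$$
\mathrm{Re}\,z_i>0,\qquad|z_i|<\delta,\qquad |z_i|>r^\varepsilon\ \text{ if }b_i>0.
$$
On $R\times\Omega_r$ define, using principal branches,
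$$
z_1=(rw)^{1/b_1}\prod_{i\geq2}z_i^{-b_i/b_1},\qquad
\Theta_r(w,z')=\frac{\pi(z_1,z')}r=w\,\xi(z_1,z').
$$
The point $(z_1,z')$ determines $w$ and lies on no $E_i$, so $\Theta_r$ is biholomorphic onto its image. As $r\to0$, we have $z_1\to0$ uniformly. Therefore $\Theta_r-w\xi(0,z')\to0$ uniformly, and the image of $\Theta_r$ lies in $W$ if $\delta$ and $r$ are small. The derivative $\partial_w\Theta_r=\xi+b_1^{-1}z_1\partial_{z_1}\xi$ is uniformly bounded.

Let $w_-,w_+$ be the ends of a horizontal segment crossing $R$. Since $\psi$ is injective, compactness shows that the distance between the two points $\psi(w_\pm\xi(0,z'))$ has a positive lower bound, independent of the segment and of $z'$. For small $r$, the same holds for the points $\varphi_r(\Theta_r(w_\pm,z'))$. The continuous Sobolev map $\varphi_r\circ\Theta_r$ is locally absolutely continuous on almost all of these segments. The chain rule and H\"older's inequality now give
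\begin{equation}\label{length}
\int_R\|D\varphi_r(\Theta_r(w,z'))\|^{2n}\,dV(w)\gtrsim1
\quad\text{for almost all }z'\in\Omega_r,
\end{equation}
uniformly in $r$ and $z'$.

We have $|z_1|^{-2}dV(z)=|b_1w|^{-2}dV(w)\,dV(z')$. By \eqref{density}, the pull-back of $F(rx)\,d\nu$ by $\Theta_r$ is uniformly comparable to $dV(w)\,d\mu_r(z')$, where
$$
d\mu_r=|z_1|^{2\lambda_1}\prod_{i=2}^q|z_i|^{2\lambda_i-2}\Bigl(\sum_{i=1}^q\log\frac1{|z_i|}\Bigr)^{-\beta}dV(z')
$$
and $z_1$ is evaluated at $w=1$. In view of \eqref{length}, it remains to show that $\mu_r(\Omega_r)\gtrsim T^{-1}$. Restrict the integral to $|z_i|>\delta/2$ for all $i\notin S\cup\{1\}$. There are three cases.
\begin{itemize}
\item If $1\notin S$, the variables $z_i$, $i\in S$, range over whole half-discs and $z_1$ does not depend on them. The integral is infinite.
\item If $S=\{1\}$ and $\lambda_1<0$, the integral is $\gtrsim r^{2\lambda_1/b_1}T^{-\beta}$, which tends to infinity.
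\item If $1\in S$ and $\lambda_i=0$ on $S$, restrict further to $t_i<\varepsilon T$ for $i\in S\setminus\{1\}$. Then $\sum t_i\lesssim T$, and the integral is $\gtrsim T^{\beta-1}T^{-\beta}=T^{-1}$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{transfer}
Let $F$ and $G$ be weights, and let $\varphi$ be a quasiconformal germ with $F\lesssim G\circ\varphi$. Then every tangent map of $\varphi$ sends $C(F)$ into $C(G)$. Consequently, if $G$ is $\nu_L$-integrable at $0$ on a generic subspace $L$ of dimension $k$, then so is $F$.
\end{thm}

\begin{proof}
Suppose that $v\in C(F)$ and $\psi(v)\notin C(G)$; then $v\neq0$. Take a closed ball $W'$ about $\psi(v)$ disjoint from $C(G)$, and a neighbourhood $W$ of $v$ with $\varphi_r(W)\subseteq W'$ for small $r$. Lemma \ref{lower}, inequality \eqref{qc}, a change of variables and Lemma \ref{upper} give, in this order,
\begin{align*}
|\log r|^{-1}&\lesssim\int_WF(rx)\|D\varphi_r\|^{2n}dV
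\lesssim\int_WG(\rho(r)\varphi_r(x))\,|\det D\varphi_r|\,dV\\
&\lesssim\int_{\rho(r)W'}G\,d\nu\lesssim|\log\rho(r)|^{-2}.
\end{align*}
H\"older continuity gives $|\log\rho(r)|\gtrsim|\log r|$, a contradiction.

Thus $\psi$ injects $C(F)$ continuously into $C(G)$, and $\dim C(F)\leq\dim C(G)$ by the topological invariance of dimension. Proposition \ref{crit} gives the last assertion.
\end{proof}

\section{The invariance of the sequences $\lct^*$ and $\LL_0^*$}\label{ideals}

We now prove the main result. It includes the \emph{multiplicity} $\beta(I)$ of the log canonical threshold. This is the largest integer $\beta$ for which $\|I\|^{-2\lct(I)}|\log\|I\||^{-\beta}$ is not integrable at $0$. By \eqref{density}, it is the largest number of divisors computing $\lct(I)$ that pass through one point of $\pi^{-1}(0)$. We put $\beta^{(k)}(I)=\beta(I|_L)$ for a generic $L$ of dimension $k$.

\begin{thm}\label{main}
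Let $I$ and $J$ be quasiconformally equivalent ideals of $\O_n$.
\begin{enumerate}
\item[(i)] We have $\lct^*(I)=\lct^*(J)$ if and only if $\ord(I)=\ord(J)$. In this case also $\beta^{(k)}(I)=\beta^{(k)}(J)$ for $k=1,\dots,n$.
\item[(ii)] If $I$ and $J$ have finite colength, then $\LL_0^*(I)/\ord(I)=\LL_0^*(J)/\ord(J)$.
\end{enumerate}
In particular, $\lct^*$, $\LL_0^*$ and the numbers $\beta^{(k)}$ are bi-Lipschitz invariants.
\end{thm}

\begin{proof}
Let $\varphi$ realize the equivalence and let $\kappa$ be as in Lemma \ref{kappa}. Fix a subspace $L$ of dimension $k$ which is generic for resolutions of $\m I$ and of $\m J$.

(i): The condition is necessary because $\lct^{(1)}=1/\ord$. If it holds, then $\|\varphi(x)\|\sim\|x\|$. For $s\geq0$ and $\beta\in\Z_{\geq1}$, consider the weight
$$
F=\|I\|^{-2s}\|x\|^{2k}\bigl|\log\|\m I\|\bigr|^{-\beta},
$$
and let $G$ be the analogous weight for $J$. Then $F\sim G\circ\varphi$, and
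$$
F\,d\nu_L\sim\|I\|^{-2s}\bigl|\log\|I\|\bigr|^{-\beta}dV_L.
$$
By Theorem \ref{transfer}, applied to $\varphi$ and to $\varphi^{-1}$, the set of pairs $(s,\beta)$ for which this measure is finite near $0$ is the same for $I$ and $J$. This set determines $\lct^{(k)}$ and $\beta^{(k)}$.

(ii): Let $t>\LL_0^{(k)}(J)$ and $N>0$, and put
$$
F=\Bigl(\frac{\|x\|^{\kappa t}}{\|I\|}\Bigr)^{2N}\frac{\|x\|^{2\kappa}}{|\log\|\m I\||},\qquad
G=\Bigl(\frac{\|x\|^{t}}{\|J\|}\Bigr)^{2N}\frac{\|x\|^{2}}{|\log\|\m J\||}.
$$
Then $F\sim G\circ\varphi$. On $L$ we have $G\lesssim\|x\|^2$, so $G$ is $\nu_L$-integrable at $0$. By Theorem \ref{transfer}, so is $F$. Hence, for each $E_i$ that meets $\tilde L$ in the resolution of $\m I$,
$$
a_i-nb_i+\kappa b_i+N\bigl(\kappa tb_i-m_i(I)\bigr)\geq0.
$$
Letting $N\to\infty$ gives $m_i(I)\leq\kappa tb_i$. By \eqref{meets} and \eqref{Lk}, $\LL_0^{(k)}(I)\leq\kappa\LL_0^{(k)}(J)$. The opposite inequality follows by symmetry.
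\end{proof}

\begin{ex}
Quasiconformally equivalent ideals can have different orders. The map $x\mapsto x\|x\|^{-1/2}$ is an equivalence between $\m$ and $\m^2$.
\end{ex}

\begin{ex}
In (i), quasiconformality cannot be replaced by a bi-H\"older condition with any fixed exponent less than $1$. For $N\geq2$ and $a\in\{N-1,N\}$, let
$I_a=x_1^a\m^{N-a}+\m^{N+1}\subseteq\O_2$. Both ideals have order $N$. With $r=\|x\|$ and $\sigma=|x_1|/r$, we have $\|I_a\|\sim r^N(\sigma^a+r)$. Let $\varphi$ preserve $r$ and the arguments of both coordinates, and replace $\sigma$ by $\sigma^{1-1/N}$. It is H\"older with exponent $1-1/N$, its inverse is Lipschitz, and $\|I_{N-1}\|\sim\|I_N\|\circ\varphi$. But Howald's formula \cite{Howald} gives $\lct(I_a)=(2+1/a)/(N+1)$.
\end{ex}

\section{Contact equivalence and the sequence $\LL_0^*(\nabla f)$}\label{functions}

Let $f\in\m^2$ have an isolated singularity, let $J(f)$ be its Jacobian ideal, and write $\LL_0^{(k)}(\nabla f)=\LL_0^{(k)}(J(f))$. A bi-Lipschitz $\mathcal K$-equivalence implies $|f|\sim|g\circ\varphi|$ \cite[\S2.1]{BF}. This relation cannot be differentiated, so we cannot simply apply Theorem \ref{main} to the Jacobian ideals. We compare the topology of sublevel sets instead.

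\begin{thm}\label{gradient}
Let $f,g\in\m^2$ have isolated singularities. Suppose that $|f|\sim|g\circ\varphi|$ for a quasiconformal germ $\varphi$. Then
$$
\frac{\LL_0^{(k)}(\nabla f)+1}{\ord(f)}=\frac{\LL_0^{(k)}(\nabla g)+1}{\ord(g)},\qquad k=1,\dots,n.
$$
If $\varphi$ is bi-Lipschitz, and in particular if $f$ and $g$ are bi-Lipschitz $\mathcal K$-equivalent, then $\LL_0^*(\nabla f)=\LL_0^*(\nabla g)$.
\end{thm}

We need some preparation. Put $\theta_k(f)=\LL_0^{(k)}(\nabla f)+1=\LL_0^{(k)}(\m J(f))$. Then $\theta_k(f)\geq\theta_1(f)=\ord(f)$. Let $\pi$ resolve $\m J(f)$ and put $m_i=m_i(\m J(f))$. Call a rational number $t>\ord(f)$ \emph{admissible} if it differs from all the $m_i/b_i$. For such $t$, let $C_t(f)$ be the affine cone, including $0$, over the union of the $\tau(E_i)$ with $m_i>tb_i$. By \eqref{Lk},
\begin{equation}\label{dimCt}
\theta_k(f)>t\iff\dim C_t(f)>n-k.
\end{equation}
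In particular $\dim C_t(f)<n$. Consider the rescaled functions $f_r(x)=r^{-t}f(rx)$.

\begin{lem}\label{rescale}
As $r\to0$, the following hold.
\begin{enumerate}
\item[(a)] $\|\nabla f_r\|\to\infty$ uniformly on compact sets disjoint from $C_t(f)$.
\item[(b)] For $v$ in a dense subset of $C_t(f)\setminus\{0\}$, there are points $x_r\to v$ with $f_r(x_r)\to0$ and $\nabla f_r(x_r)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The points of $\pi^{-1}(0)$ over the directions in (a) lie only on components with $m_i<tb_i$. Near them $\|x\|\|\nabla f(x)\|\gtrsim\|x\|^{t-\varepsilon}$ for some $\varepsilon>0$. This gives (a) by compactness.

For (b), take a point lying on exactly one component $E_1$, with $m_1>tb_1$, and an adapted chart there. The vectors $v=\xi(0)$ so obtained are dense in $C_t(f)\setminus\{0\}$. For $x_r=\xi(r^{1/b_1},0,\dots,0)$ we have $\|\nabla f_r(x_r)\|\sim r^{m_1/b_1-t}\to0$. The classical inequality $|f(x)|\lesssim\|x\|\|\nabla f(x)\|$ gives $f_r(x_r)\to0$.
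\end{proof}

\begin{defn}\label{retr}
We say that $f$ is \emph{$t$-retractable} at $v\neq0$ if there are an open neighbourhood $N$ of $v$, a constant $c\geq1$ and, for a sequence $r\to0$, homotopies
$$
\Phi^r_s:N\cap\{|f_r|\leq1\}\to\{|f_r|\leq c\},\qquad 0\leq s\leq1,
$$
with the following properties. The map $\Phi_0^r$ is the inclusion, each $\Phi_s^r$ fixes the zeros of $f_r$, we have $f_r\circ\Phi_1^r=0$, and $\sup_{x,s}\|\Phi_s^r(x)-x\|\to0$ as $r\to0$.
\end{defn}

\begin{prop}\label{obstruction}
Let $t$ be admissible. If $v\neq0$ lies on a component of $C_t(f)$ of maximal dimension, then $f$ is not $t$-retractable at $v$.
\end{prop}

\begin{proof}
Suppose that $N$, $c$ and $\Phi^r_s$ are as in Definition \ref{retr}. Put $d=\dim C_t(f)$ and $l=n-d\geq1$.

\emph{Step 1: transverse slices.} Choose generic linear coordinates $x=(u,y)\in\C^d\times\C^l$. Then $u$ is a finite map on $C_t(f)$. The map $[\nabla f]$ lifts to a holomorphic map $\gamma$ from $M$ to the dual projective space. The covectors that annihilate the $y$-space form a generic linear subspace $\Lambda$ of codimension $l$. By Kleiman's theorem, $\gamma^{-1}(\Lambda)\cap\pi^{-1}(0)$ has dimension at most $d-1$. The cone $\Pi$ over its image by $\tau$ thus has dimension at most $d$.

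The quotient $\|\nabla_yf\|/\|\nabla f\|$ extends continuously to $M$ and vanishes exactly on $\gamma^{-1}(\Lambda)$. By Lemma \ref{rescale}(a), it follows that $\|\nabla_yf_r\|\to\infty$ uniformly on compact sets disjoint from $\Pi\cup C_t(f)$.

Move $v=(u_0,y_0)$ slightly along its component, inside $N$, so that it lies on no other component of $\Pi\cup C_t(f)$. It is then isolated in the intersection of this set with $\{u=u_0\}$. Put
$$
B'=\{\|y-y_0\|<\delta\},\qquad B=\{\|y-y_0\|\leq2\delta\}.
$$
For a small $\delta$ and a sufficiently small open ball $W$ about $u_0$, we have $\overline W\times B\subseteq N\setminus\{0\}$ and
\begin{equation}\label{shell}
\|\nabla_yf_r\|\to\infty\quad\text{uniformly on }W\times(B\setminus B').
\end{equation}
A finite map from a pure $d$-dimensional analytic set to $\C^d$ is open. So we may also assume that $C_t(f)\cap(W\times B')$ projects onto $W$.

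\emph{Step 2: triviality of the family of slices.} Put $\chi(y)=(c+3)\dist(y,B')/\delta$ and
$$
\mathcal X_r=\{(u,y)\in W\times B:|f_r(u,y)|+\chi(y)\leq c+2\},\qquad
\mathcal Z_r=\mathcal X_r\cap f_r^{-1}(0).
$$
Since $t$ is rational, their slices form a globally subanalytic family of pairs, parametrized by $(r,u)\in(0,r_0)\times W$. By Hardt's theorem \cite[Chapter 9]{vdD}, the parameter space has a finite subanalytic partition over whose pieces this family of pairs is topologically trivial.

Let $\Delta$ consist of the relative boundaries of the pieces, together with those $(r,u)$ for which $f_r(u,\cdot)$ has a critical point in $B$ with critical value $0$. For fixed $r$, the hypersurface $f_r=0$ is smooth in $W\times B$, so the latter $u$ form a null set by Sard's theorem. Hence $\dim_\R\Delta\leq2d$. The frontier $\overline\Delta\setminus\Delta$ has dimension less than $2d$ \cite[Chapter 4]{vdD}, so $\overline\Delta$ does not contain $\{0\}\times W$.

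We replace $W$ by a smaller ball, possibly with another centre, and reduce $r_0$, so that $(0,r_0)\times W$ misses $\Delta$. Then $(\mathcal X_r,\mathcal Z_r)$ is a product over $W$, and $0$ is never a critical value of $f_r(u,\cdot)$ on $B$.

\emph{Step 3: a small critical value.} By Lemma \ref{rescale}(b), there are points $(u_r,y_r)$, converging to a point of $W\times B'$, at which $f_r$ and $\nabla f_r$ tend to $0$. Write $h=f_r(u_r,\cdot)$. By \eqref{shell}, for small $r$ the map $\nabla h$ from $B'\cap\{\|\nabla h\|<1\}$ to the unit ball of $\C^l$ is proper. It is therefore a finite branched covering. In particular, $h$ has finitely many critical points in $B$, all lying in $B'$.

The segment from $\nabla h(y_r)$ to $0$ lifts to a continuous, piecewise analytic path from $y_r$ to a critical point $p_r$. Writing $\zeta=\nabla h(y)$, we have $d(h-\zeta\cdot y)=-y\cdot d\zeta$ along this path. Together with Step 2, this gives
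$$
0<|h(p_r)|\leq|h(y_r)|+2\|\nabla h(y_r)\|\max_{y\in B}\|y\|\longrightarrow0.
$$

\emph{Step 4: Morse theory.} Take $r$ so small that $|h(p_r)|<1$ and $\|\nabla h\|>(c+3)/\delta$ on $B\setminus B'$. Let $\epsilon\in(0,1)$ be the least value of $|h|$ at a critical point of $h$ in $B$. Let $K$ be the set of critical points where this value is attained. For $a\in\{1,c+2\}$, put
$$
X_a=\{y\in B:|h|+\chi\leq a\},\quad Y_a=X_a\cap\{|h|\leq\epsilon\},\quad Z_a=X_a\cap\{h=0\}.
$$
These are compact subsets of the interior of $B$. Where $h\neq0$, the real gradient of $|h|$ has norm $\|\nabla h\|$. Outside $B'$ this exceeds the Lipschitz constant of $\chi$, and $\chi=0$ on $B'$. So the descending gradient flow of $|h|^2$ maps $X_a$ into itself. The deformation lemmas for isolated critical points \cite[Chapter I]{Chang}, which use only this flow, therefore apply to $|h|$ on $X_a$.

Near a critical point $p$ of $h$, the sublevel set $\{|h|\leq|h(p)|\}$ is $\{\mathrm{Re}\log(h/h(p))\leq0\}$. Its link at $p$ is half of the Milnor open book, and so is homotopy equivalent to the Milnor fibre. By \cite{Milnor}, the local homology of this sublevel set at $p$ is nonzero and concentrated in degree $l$. Filtering by the critical levels above $\epsilon$, we obtain $H_{l+1}(X_a,Y_a)=0$. Also, the flow retracts $Y_a\setminus K$ onto $Z_a$, so
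$$
H_l(Y_a,Z_a)\cong H_l(Y_a,Y_a\setminus K)\neq0.
$$
By excision, inclusion identifies these groups for the two values of $a$. Hence $H_l(Y_1,Z_1)$ is nonzero and injects into $H_l(X_{c+2},Z_{c+2})$. By Step 2, it injects into $H_l(\mathcal X_r,\mathcal Z_r)$.

On the other hand, restrict $\Phi_s^r$ to $\{u_r\}\times Y_1$. Its displacement tends to $0$. So for small $r$ in the given sequence, it stays in the region where $u\in W$, $\chi\leq2$ and $|f_r|\leq c$, which lies in $\mathcal X_r$. It fixes $Z_1$ and ends in $\mathcal Z_r$. Thus the inclusion $(Y_1,Z_1)\to(\mathcal X_r,\mathcal Z_r)$ induces zero in homology, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient}]
By Lemma \ref{kappa}, $\rho(r)\sim r^\kappa$ with $\kappa=\ord(f)/\ord(g)$. By symmetry, it suffices to exclude $\theta_k(f)>\kappa\theta_k(g)$. If this holds, choose $t$ strictly between the two numbers, such that $t$ is admissible for $f$ and $t'=t/\kappa$ is admissible for $g$. By \eqref{dimCt},
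$$
\dim C_t(f)>n-k\geq\dim C_{t'}(g).
$$
Let $\psi$ be a tangent map of $\varphi$. Since $\psi$ is continuous and injective, some $v\neq0$ on a component of $C_t(f)$ of maximal dimension has $\psi(v)\notin C_{t'}(g)$.

Put $h(y)=\rho(r)^{-t'}g(\rho(r)y)$. Then $|f_r|\sim|h\circ\varphi_r|$, uniformly in $r$. By Lemma \ref{rescale}(a), $\|\nabla h\|\to\infty$ uniformly near $\psi(v)$. For $x$ in a small fixed neighbourhood of $v$ with $|f_r(x)|\leq1$, solve
$$
\dot y(s)=-h(y(0))\,\frac{\overline{\nabla h(y(s))}}{\|\nabla h(y(s))\|^2},\qquad y(0)=\varphi_r(x).
$$
The speed tends to $0$ uniformly as $r\to0$, so the solution exists for $0\leq s\leq1$. It satisfies $h(y(s))=(1-s)h(y(0))$. Since the maps $\varphi_r^{-1}$ are equicontinuous, the homotopies $\Phi_s^r(x)=\varphi_r^{-1}(y(s))$ show that $f$ is $t$-retractable at $v$. This contradicts Proposition \ref{obstruction}.
\end{proof}

\begin{ex}
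The Brian\c con--Speder family $x^{15}+z^5+xy^7+ay^6z$ is topologically trivial and has constant order $5$. The exponent $\LL_0^{(2)}$ of its gradient is $7$ for $a=0$ and $13/2$ for small $a\neq0$ \cite[Example 5.5]{BF}. By Theorem \ref{gradient}, the corresponding principal ideals are not even quasiconformally equivalent.
\end{ex}

\section{Mixed \L ojasiewicz exponents of arbitrary families}\label{mixed}

In this section we show that Theorem \ref{main} does not extend to all mixed exponents. For ideals $I_1,\dots,I_n$ of finite colength, let $e(I_1,\dots,I_n)$ be their mixed multiplicity. By \cite[Definition 3.5]{BF}, $\LL_0(I_1,\dots,I_n)$ is the infimum of the quotients $r/s$ of positive integers such that
\begin{equation}\label{mixeddef}
e(I_1^s,\dots,I_n^s)=e(I_1^s+\m^r,\dots,I_n^s+\m^r).
\end{equation}

We use the following facts (see \cite[Chapter 17]{HS} and \cite{Rees}). The mixed multiplicity is symmetric and depends only on integral closures. In each argument it is additive under products, and it does not increase when the ideal is enlarged. It is at most $e(g_1,\dots,g_n)$ for any system of parameters with $g_i\in I_i$. Finally, for $j<n$ and sufficiently general $g_i\in I_i$, $i\leq j$, it equals the mixed multiplicity of the images of $I_{j+1},\dots,I_n$ in $\O_n/\langle g_1,\dots,g_j\rangle$.

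Use coordinates $(x_1,\dots,x_{n-1},y)$, and put $Q=x_1^2+\dots+x_{n-1}^2$ and $\fa=\langle Q\rangle+y\m+\m^3$. Define
\begin{align*}
A&=y\m^3+\fa^2+\m^5,& K&=\fa A+\m^7,\\
A'&=Q\m^2+\fa^2+\m^5,& K'&=\fa A'+\m^7.
\end{align*}

\begin{thm}
Let $n\geq4$. The families of $n$ ideals
$$
\mathbf I=(\fa,K,K,\m,\dots,\m,A^2),\qquad
\mathbf I'=(\fa,K',K',\m,\dots,\m,A'^2)
$$
are bi-Lipschitz equivalent, but $\LL_0(\mathbf I)\leq9$ and $\LL_0(\mathbf I')\geq28/3$.
\end{thm}

\begin{proof}
\emph{The equivalence.} As in \cite{BFSV}, we take the cone over a diffeomorphism. Write a point as $r\xi$ with $\|\xi\|=1$, and put $\sigma=\|(Q(\xi),y(\xi))\|$. Then $\|\fa\|\sim r^2(\sigma+r)$, and
$$
\|A\|\sim r^4(|y(\xi)|+\sigma^2+r),\qquad\|A'\|\sim r^4(|Q(\xi)|+\sigma^2+r).
$$
The map $(Q,y):S^{2n-1}\to\C^2$ has $0$ as a regular value, so it is a trivial fibration over a small ball. In a trivialization, rotate the two coordinates of $\C^2$ into each other by an angle depending smoothly on $\sigma$. Take this angle to be $\pi/2$ near the centre of the ball and $0$ near its boundary. Extending by the identity gives a diffeomorphism $\phi$ of the sphere. It preserves $\sigma$, and $|Q\circ\phi|=|y|$ where $\sigma$ is small.

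The map $\varphi(r\xi)=r\phi(\xi)$ is bi-Lipschitz. It satisfies $\|\fa\|\circ\varphi\sim\|\fa\|$ and $\|A'\|\circ\varphi\sim\|A\|$, and hence is an equivalence between $\mathbf I$ and $\mathbf I'$.

\emph{The upper bound.} Every entry of $\mathbf I$ but the last contains $\m^9$. So it suffices to show that $e(\mathbf I)$ does not change when $A^2$ is replaced by $A^2+\m^9$. We compute both numbers in $R=\O_n/\langle g\rangle$, where $g\in\fa$ is general. In $R$ we have $Q\in y\m+\m^3$. Put $\fb=\langle y\rangle+\m^2$ and $\fc=\langle y^2\rangle+\m^3=\fb^2+\m^3$. Then, in $R$,
$$
\fa=\m\fb,\quad A=\m^3\fb,\quad K=\m^4\fc,\quad A^2=\m^6\fb^2,\quad A^2+\m^9=\m^6\fc.
$$
By additivity and the inclusion $\fb^2\subseteq\fc$, it is enough to prove
\begin{equation}\label{need}
e(\fc^{[j]},\m^{[n-2-j]},\fb^2)\leq e(\fc^{[j+1]},\m^{[n-2-j]}),\qquad j=0,1,2,
\end{equation}
where brackets indicate repetition.

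By Weierstrass preparation, $R$ is free of rank $2$ over $R_0=\C\{x_1,\dots,x_{n-2},y\}$. Since $\ord(g)=2$, the maximal ideal of $R$ is integral over the extension of that of $R_0$. Both sides of \eqref{need} are thus twice the corresponding numbers in $R_0$. In $R_0$, the left side is at most
$$
e(x_1^3,\dots,x_j^3,x_{j+1},\dots,x_{n-2},y^2)=2\cdot3^j.
$$
The right side is the multiplicity of $\fc$ on a generic subspace of dimension $j+1$, which is $2\cdot3^j$. This proves \eqref{need}.

\emph{The lower bound.} Suppose that \eqref{mixeddef} holds for $\mathbf I'$. By monotonicity and additivity, the ideals $A'^{2s}$ and $A'^{2s}+\m^r$ have the same mixed multiplicity with the first $n-1$ entries of $\mathbf I'$. So they have the same multiplicity on the curve $\Gamma$ defined by general elements of these entries. Multiplicity on a curve is a sum of orders along its branches, with positive coefficients. Since one ideal contains the other, they have the same order along every branch of $\Gamma$. We construct an arc in $\Gamma$ along which $\m$ has order $3$ and $A'$ has order $14$. This forces $3r\geq28s$, as required.

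Expanding the definitions gives
$$
A'=Q\m^2+y^2\m^2+\m^5,\qquad K'=Q^2\m^2+Qy\m^3+y^3\m^3+\m^7.
$$
Thus $\Gamma$ is defined by general linear forms $\ell_1,\dots,\ell_{n-4}$ and by
$$
g_1=\alpha Q+y\ell+h,\qquad g_i=Q^2p_i+Qy\,a_i+y^3b_i+c_i\quad(i=2,3).
$$
Here $\alpha,\ell,h,p_i,a_i,b_i,c_i$ are general forms of degrees $0,1,3,2,3,3,7$.

The forms $\ell,\ell_1,\dots,\ell_{n-4}$ cut the smooth $(n-3)$-dimensional quadric $\{Q=y=0\}\subseteq\PP^{n-1}$ transversally. Represent one of the intersection points by a vector $\xi_0$ in an affine hyperplane not containing $0$. On this hyperplane, $(y,Q,\ell,\ell_1,\dots,\ell_{n-4})$ are local coordinates at $\xi_0$. Let $\xi$ be the point with coordinates $(tY,t^2W,\zeta,0,\dots,0)$. Then
\begin{align*}
t^{-7}g_1(t^3\xi)&=Y\zeta+O(t),\\
t^{-21}g_i(t^3\xi)&=a_i(\xi)WY+b_i(\xi)Y^3+c_i(\xi)+O(t)\qquad(i=2,3).
\end{align*}
For $t=\zeta=0$, the vanishing of the last two expressions is a general linear system in $WY$ and $Y^3$. It has a solution with $Y,W\neq0$. At this solution, the Jacobian determinant of the three expressions with respect to $(\zeta,Y,W)$ is $\pm3Y^4(a_2b_3-a_3b_2)(\xi_0)\neq0$. The implicit function theorem gives an arc $t\mapsto t^3\xi(t)$ in $\Gamma$. Along it, $\m$, $y$ and $Q$ have orders $3$, $4$ and $8$, so $A'$ has order $14$.
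\end{proof}

The construction needs the quadric $\{Q=y=0\}$ to have positive dimension, so it leaves the following question.

\begin{ques}
Is $\LL_0(I_1,\dots,I_n)$ invariant under bi-Lipschitz equivalence of families when $n=2$ or $n=3$?
\end{ques}

\end{document}
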